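# Effect of Dilution on the Lifetime of the Metastable State near the Spinodal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the metastable state of the site-diluted long-range Ising model with Glauber dynamics in $d\le3$. Let $R$ be the interaction range and $\delta$ the distance from the spinodal field. We prove that the logarithm of the lifetime of a large sample is asymptotic to a constant times $R^d\delta^{2-d/4}$ whenever this quantity is large compared with $\ln R$. The constant is found in closed form in $d=2$ and $3$. The decay starts, without thermal activation, in rare regions rich in vacancies, even when the Harris criterion is satisfied. We also obtain the sharp criterion for a finite sample to escape this mechanism.

---

Long-range interactions allow a metastable state to be followed almost to its spinodal. In a pure system with interaction range $R\gg1$, at a distance $\delta=h_s-h$ from the spinodal field, the critical droplet is diffuse. Its free energy cost is proportional to the Ginzburg parameter $G_s=R^d\delta^{3/2-d/4}$ [1,2]. This picture is applied to elastic solids, polymers and earthquake faults, all of which contain defects.

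Liu, Klein and Serino [3] asked what vacancies do to it. Using the argument of Harris [4] and simulations, they found the pseudospinodal unchanged when $R^d\delta^{2-d/4}\gg1$, and concluded that spinodal nucleation survives dilution. Their criterion describes a typical correlation volume, but a metastable state fails at its weakest spot. Heuristic theories of the athermal random-field model attribute the failure to rare regions [5,6]. Rigorous work has shown that dilution catalyzes nucleation near coexistence in the nearest-neighbor model [7]. It has also treated metastability in the bond-diluted fully connected model [8], and large deviations of a random-field Kac model in a fixed macroscopic volume and time [9]. None of these gives the lifetime of an extended dilute system near its spinodal. Here we obtain it from the spin dynamics, with matching upper and lower bounds.

We first fix the model. Let $d\le3$. The lattice is a torus of side $N$, or $\mathbb Z^d$ if $N=\infty$. The occupation numbers $\eta_x\in\{0,1\}$ are independent with mean $p\in(0,1)$. Let $\mathcal J\ge0$ be a Riemann integrable probability density with cubic symmetry, supported in the unit ball and bounded away from zero near the origin. Square wells are included. Put $D=\frac12\int x_1^2\mathcal J$. The coupling is $J(x)\propto\mathcal J(x/R)$ for $x\ne0$, with $J(0)=0$ and $\sum J=1$. We also write $J$ for convolution with it. The local field is

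$$V=h+J(\eta\sigma).$$

At rate one, each spin $\sigma_x=\pm1$ is resampled with mean $g(V_x)=\tanh\beta V_x$. This is heat-bath dynamics. Spins at vacant sites follow the same rule but influence nothing.

Fix $\beta>1/p$. The mean-field states are the zeros of $F(V)=h+pg(V)-V$. Set

$$\mu=\sqrt{1-1/(\beta p)},\qquad V_s=-\beta^{-1}\operatorname{artanh}\mu,\qquad h_s=V_s+p\mu,\qquad a=\beta\mu .$$

Then $F=F_s-\delta$, where $F_s(V)\simeq a(V-V_s)^2$ near $V_s$. The only other zero of $F_s$ is the stable state $V_+>V_s$, and $F_s\ge0$ exactly for $V\le V_+$. Start with all spins down, fix any $b\in(V_s,V_+)$, and define the lifetime

$$\tau=\inf\{t:V_0(t)\ge b\}.$$

The Harris parameter of Ref. [3], in a convenient normalization, is

$$\mathcal H=\frac{D^{d/2}\,R^d\,\delta^{2-d/4}}{p(1-p)\,\mu^2\,a^{d/4}} .$$

Let $L=2-\nabla^2$. Let $\mathcal A$ be the class of smooth, positive, integrable functions $\phi$ on $\mathbb R^d$ for which each derivative is bounded in modulus by a multiple of $\phi$. Define

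$$I(\phi)=\int\frac{(L\phi)^2}{4\phi},\qquad \kappa_d=\inf_{\phi\in\mathcal A}\frac{I(\phi)}{\|\phi\|_2},\qquad \Lambda=\tfrac12\kappa_d^2\,\mathcal H. \tag{1}$$

Probabilities refer to the dilution and the dynamics together, and "whp" means with probability tending to one.

**Theorem.** *Let $\delta\downarrow0$ and $R\to\infty$ with $\mathcal H/\ln R\to\infty$ and $N\delta^{1/4}/R\to\infty$. Fix $\varepsilon\in(0,1)$.*

*(a) If $N^d\le e^{(1-\varepsilon)\Lambda}$, then whp $V_x(t)\le V_s+C\sqrt\delta$ for all $x$ and all $t\le t_*=\exp(\delta^{-1/10}\Lambda)$.*

*(b) If $N^d\ge e^{(1+\varepsilon)\Lambda}$, in particular if $N=\infty$, then $\Lambda^{-1}\ln\tau\to1/d$ in probability.*

*Here $0<\kappa_d<\infty$, $\ \kappa_2^2=32\pi/3$ and $\kappa_3^2=192\sqrt2\,\pi/5$.*

In the infinite system, therefore,

$$\ln\tau\simeq\frac{8\pi}{3}\,\frac{D R^2\delta^{3/2}}{p(1-p)\mu^2a^{1/2}}\quad(d=2),\qquad 
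\ln\tau\simeq\frac{32\sqrt2\,\pi}{5}\,\frac{D^{3/2}R^3\delta^{5/4}}{p(1-p)\mu^2a^{3/4}}\quad(d=3). \tag{2}$$

Two consequences stand out. First, the theorem covers the whole regime in which the Harris criterion holds, apart from a logarithm. Throughout that regime $\ln\tau$ is of order $\delta^{1/2}G_s$, far below the order $G_s$ given by spinodal nucleation theory. Any fixed dilution thus changes the exponent.

Second, the sharp condition for a sample to escape this mechanism is $\Lambda>d\ln N$. For $\ln R\ll\ln N\ll R^d$ this places a threshold at

$$\delta_N=\left[\frac{2d\,p(1-p)\mu^2a^{d/4}}{\kappa_d^2D^{d/2}}\,\frac{\ln N}{R^d}\right]^{4/(8-d)}. \tag{3}$$

If $\delta=y\delta_N$ with $y<1$, then $\tau=N^{y^{2-d/4}+o(1)}$. If $y>1$, then $\tau$ exceeds every power of $N$.

The mechanism can be read from the scaled equation $\partial_tv=-Lv+v^2+f$. Because the magnetization is nonzero at the spinodal, vacancies act as a random source $f$ of variance $1/\mathcal H$. The smallest $L^2$ norm of a source that destroys the stationary solution is $\kappa_d$. Such sources lie a distance $e^{\Lambda/d}$ apart, and each launches a front. This description only guides the proof, which works with the spins.

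Parts of this picture are known heuristically. Larkin and Ovchinnikov [10] found the optimal source for this quadratic equation in $d=3$, in a study of disordered superconductors. Müller and Silva [5] and Skvortsov and Feigel'man [11] showed that a spherical stationary point of the optimization is given by the pure droplet in $d-2$ dimensions, a form of dimensional reduction [12]. Reference [5] also estimates a size-dependent threshold from the density of rare regions, and Ref. [6] estimates a lifetime from their spacing. We prove that the reduced droplet is the global optimum among all shapes, and that it controls the microscopic model at positive temperature.

We begin the proof with the variational problem. Completing the square gives, for $\phi\in\mathcal A$ and bounded $v$,

$$\int(vL\phi-v^2\phi)\le I(\phi),\qquad\text{with equality for } v=L\phi/2\phi. \tag{4}$$

Hence $I$ extends to finite positive measures by $I(\nu)=\sup_{v\in C_c^\infty}\int(Lv-v^2)\,d\nu$. Averaging $\nu$ over translations or rotations cannot increase $I$.

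Let $\Gamma$ be the Green function of $L$. It is positive, radially decreasing and, for $d\le3$, square integrable. Taking $v=1$ in (4) gives $\int\phi\le I(\phi)$. By the Young and Schwarz inequalities, $\|\phi\|_2\le\|\Gamma\|_2\|L\phi\|_1\le2\|\Gamma\|_2I(\phi)$, so $\kappa_d>0$.

Multiplying $\phi$ by $e^{-\theta\sqrt{1+|x|^2}}$ and letting $\theta\to0$ shows that we may restrict (1) to exponentially decaying $\phi$. Let $\kappa^{\rm rad}$ be the infimum over radial $\phi$. Let $\rho_s\in\mathcal A$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/s^2})$. The first lemma is a duality argument of the kind used by Baras and Pierre [13].

**Lemma 1.** *Let $0\le f\in C_c(\mathbb R^d)$ with $\|f\|_2\le k<\kappa_d$. There is a smooth $w\ge0$, constant outside a compact set, such that $Lw\ge w^2+f+\theta_0$, where $\theta_0=(1-k/\kappa_d)/4$. For radial $f$ the same holds with $\kappa^{\rm rad}$ in place of $\kappa_d$.*

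*Proof.* Put $f'=f/(1-2\theta_0)$, so that $\|f'\|_2<\kappa_d$. The functions in $C_0(\mathbb R^d)$ that lie below $Lv-v^2$ for some $v\in C_c^\infty$ form a convex set. Suppose $f'$ is outside its closure. The Hahn–Banach theorem gives a separating finite measure $\nu$, which is positive because the set is closed under subtracting nonnegative functions. Thus $\int f'd\nu>I(\nu)$.

For small $s$ the function $\phi=\rho_s*\nu\in\mathcal A$ then satisfies $\int f'\phi>I(\nu)\ge I(\phi)\ge\kappa_d\|\phi\|_2$. This contradicts the Schwarz inequality. For radial $f$, first average $\nu$ over rotations.

So $Lv-v^2\ge f'-\theta_0$ for some $v\in C_c^\infty$. By convexity, $w=(1-2\theta_0)v+2\theta_0$ satisfies the required inequality. The minimum principle gives $w\ge0$. ∎

**Lemma 2.** *$\kappa_2^2=32\pi/3$ and $\kappa_3^2=192\sqrt2\,\pi/5$.*

*Proof.* We first show that $\kappa_d=\kappa^{\rm rad}$. Take $0\le f\in C_c$ with $\|f\|_2<\kappa^{\rm rad}$. Let $f^*$ be its symmetric decreasing rearrangement, and let $w$ be given by Lemma 1 for $f^*$.

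The iterates $v_0=0$, $v_{n+1}=\Gamma*(f+v_n^2)$ increase. Each $v_n(x)$ is a finite sum of integrals of products of $\Gamma$ and $f$. The Brascamp–Lieb–Luttinger inequality [14] states that an integral of a product of nonnegative functions of linear combinations of the variables does not decrease when every factor is rearranged. Thus $v_n(x)$ is at most the corresponding iterate for $f^*$ at the origin, which by induction is at most $w(0)$.

The limit is a bounded solution of $Lv=f+v^2$. By (4), $\int f\phi\le I(\phi)$ for every $\phi\in\mathcal A$. Maximizing over $f$ gives $\kappa_d\ge\kappa^{\rm rad}$.

Now let $d\in\{2,3\}$ and let $\phi$ be radial and exponentially decaying. Define $v$ by $\phi=-2v'/r$ and $v(\infty)=0$, and multiply $\phi$ by a constant so that $v(0)=d$. Put $W(v)=v^2-v^3/3$, $T=\int_0^\infty v'^2r^{d-3}dr$, $\omega_2=2\pi$ and $\omega_3=4\pi$. Integration by parts gives

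$$\|\phi\|_2^2=4\omega_dT,\qquad \int\phi\,(Lv-v^2)=2\omega_d(T+S).$$

For $d=2$, $S=W(2)=4/3$. For $d=3$,

$$S=\int_0^\infty\left[\tfrac12v'^2+W(v)\right]dr\ \ge\int_0^3\sqrt{2W(v)}\,dv=\frac{12\sqrt2}{5}.$$

By (4), $I(\phi)/\|\phi\|_2\ge\sqrt{\omega_d}\,(T+S)/\sqrt T\ge2\sqrt{\omega_dS}$. This gives the stated values as lower bounds.

For equality, suppose $v$ decreases strictly from $d$ to $0$ and solves the reduced droplet equation

$$v''+\frac{d-3}{r}\,v'=2v-v^2. \tag{5}$$

Then $Lv-v^2=\phi$, and differentiating (5) gives $L\phi=2v\phi$. The Harnack and Schauder estimates for this pair of equations put $\phi$ in $\mathcal A$, and $\phi$ decays exponentially because $v\to0$. Equality holds in (4), so $I(\phi)=\|\phi\|_2^2$ and $T=S$. In $d=3$ the solution is $v=3\operatorname{sech}^2(r/\sqrt2)$, for which $S=12\sqrt2/5$.

In $d=2$ put $t=r^2/4$ and $v=2-z(t)$, so that $tz''=-z(2-z)$. Given $z(0)=0$ and $z'(0)=c>0$, the Volterra equation for $z/t$ has a unique smooth local solution, continuous in $c$. The function $z$ is strictly concave while $0<z<2$. Consider two alternatives: $z'$ vanishes before $z$ reaches $2$, or $z$ first reaches $2$ with $z'>0$. Each holds on an open set of $c$, and $z=2$, $z'=0$ is excluded by uniqueness.

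The first alternative holds for small $c$, since $z'/c$ tends to the Bessel function $J_0(2\sqrt{2t})$. The second holds for $c>8$, since $z'\ge c(1-2t)$ until $z$ reaches $2$. For some $c$ neither holds, and $z$ increases forever below $2$. Its limit is $2$, since otherwise $z''\le-{\rm const}/t$ would make $z'$ negative. ∎

We now turn to the spins. Below, $C$ and $c$ are positive constants independent of $R,\delta,N$, and $o(1)$ terms are uniform in space and time. The hypotheses imply $\ln R+\ln(1/\delta)=o(\Lambda)$. Until the last step we work on a torus with $N^d\le t_*$.

Let $V_-$ be the smallest zero of $F$. Define

$$m=g(V_-),\quad \lambda=-\tfrac12F'(V_-),\quad \alpha=\lambda/a,\quad \xi=R\sqrt{D/\lambda},\quad \zeta=\eta-p,\quad f=\frac{m\zeta}{\lambda\alpha}.$$

Then $m\to-\mu$, $\lambda\simeq\sqrt{a\delta}$ and $\lambda\alpha\simeq\delta$. Also $\operatorname{Var}f_x\simeq\xi^d/\mathcal H$, so $\mathcal H$ is of order $\xi^d\lambda^4$. Since $m<0$, positive $f$ means an excess of vacancies.

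Write $d\sigma_x=[g(V_x)-\sigma_x]dt+dM_x$. Given $\eta$, the $M_x$ are martingales without common jumps. Their jumps are at most $2$ and their predictable variation grows at rate at most $4$. With $\psi=V-V_-$ and $Q(\psi)=g(V)-m-g'(V_-)\psi$, we have exactly

$$d\psi=\big[-\mathcal L\psi+J(\lambda\alpha f+pQ(\psi))+\mathcal E\big]dt+J(\eta\,dM), \tag{6}$$

$$\mathcal L=1-(1-2\lambda)J,\qquad \mathcal E=J\big(\zeta\,[g(V)-m]\big).$$

The semigroup $P_t=e^{-t\mathcal L}$ is positive, with $P_t1=e^{-2\lambda t}$. Summing $1-\cos q\cdot x$ over a cube on which $J\ge cR^{-d}$ gives

$$\hat{\mathcal L}(q)\ge c\,[\lambda+\min(1,R^2|q|^2)],\qquad q\in[-\pi,\pi]^d. \tag{7}$$

For a function $w(x/\xi)$ with three bounded derivatives, Taylor's formula gives

$$\mathcal Lw=\lambda\,[Lw+o(1)]. \tag{8}$$

Let the initial spins be independent of each other and of $\eta$, with mean $m_0\in\{m,-1\}$. Split $\sigma=m+u+n$, where

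$$\dot u=-u+g(V)-m,\qquad u(0)=m_0-m,\qquad dn=-n\,dt+dM .$$

Then $|u|\le2$ and

$$\psi=J(\eta u)+e,\qquad e=mJ\zeta+J(\eta n). \tag{9}$$

Set $\bar u_x^2=R^{-d}\sum_{|y-x|\le2R}u_y^2$ and $X(t)=\int_0^tP_{t-t'}J(\eta\,dM(t'))$.

We use three standard concentration inequalities [15,16]. Each bounds the probability of a deviation larger than $z$ by $2e^{-c\Omega}$.

- For $\sum c_y\zeta_y$, or a like sum of centered initial spins, $\Omega=z^2/\sum c_y^2$ (Hoeffding).
- For the running maximum of $|\int\sum c_y\,dM_y|$, $\Omega=z^2/(\int\sum c_y^2\,dt+z\max|c_y|)$ (Bernstein).
- For a quadratic form in $\zeta$ with zero diagonal and Hilbert–Schmidt norm $\Sigma$, $\Omega=\min(z^2/\Sigma^2,z/\Sigma)$ (Hanson–Wright).

**Lemma 3.** *Whp, for all sites and all $t\le t_*$,*

$$|e|+|X|=o(\lambda),\qquad |\mathcal E|\le o(1)\,(\lambda^2+\bar u^2). \tag{10}$$

*Proof.* Put $\gamma=\lambda^{9/8}$. For $d\le3$ we have $R^d\gamma^2\ge c\lambda^{-1/4}\mathcal H$. Each estimate below fails with probability at most $C\exp(-c\lambda^{-1/4}\mathcal H)$. Since $\lambda^{-1/4}\gg\delta^{-1/10}$, we may sum over all sites, pairs of sites and unit time intervals.

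Suppose $|c_y|\le CR^{-d}$ on at most $CR^d$ sites and $c_y=0$ elsewhere. If the coefficients are deterministic, then $|\sum c_y\zeta_y|\le\gamma$. If they depend at most on $\eta$, then $|\sum c_yn_y(t)|\le\gamma$ on $[j,j+1]$, because $e^{t-j}n(t)$ is a martingale with kernel $e^{t-j}$. Hence $|e|\le2\gamma$.

At an integer time, the coefficients of $X$ are at most $CR^{-d}$. Split the Fourier sum at $|q|=1/R$ and use (7). The integrated square of the coefficients is at most

$$N^{-d}\sum_q\frac{\hat J^2}{2\hat{\mathcal L}}\le\frac{C}{\lambda\xi^d}\,\frac{\xi}{R}+\frac C{R^d}\le\frac{C\lambda^{5/2}}{\mathcal H}.$$

So $|X(j)|\le\gamma$. For $t\in[j,j+1]$ put $Y(t)=J(\eta[M(t)-M(j)])$, which also satisfies $|Y|\le\gamma$. Then

$$X(t)=P_{t-j}X(j)+Y(t)-\int_j^t\mathcal LP_{t-t'}Y(t')\,dt',$$

so $|X|\le4\gamma$.

Next, $\mathcal E=g'(V_-)J(\zeta\psi)+J(\zeta Q(\psi))$. By (9),

$$J(\zeta\psi)_x=\sum_zA_{xz}(\eta_zu_z+m\zeta_z+\eta_zn_z),\qquad A_{xz}=\sum_yJ(x-y)\zeta_yJ(y-z).$$

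Hoeffding's inequality gives $|A_{xz}|\le\gamma R^{-d}$. The first of the three terms is therefore at most $C\gamma\bar u_x$, and the third is at most $\gamma^2$. The second is a quadratic form with zero diagonal and $\Sigma\le CR^{-d}$, so it too is at most $\gamma^2$.

For the remaining term, cut the ball $|y-x|\le R$ into $O(\theta^{-d})$ pieces of diameter at most $\theta R$. On each piece $|\sum J(x-y)\zeta_y|\le\gamma$. Riemann integrability gives

$$\omega:=\max_{|z|\le\theta R}R^{d/2}\|J(\cdot+z)-J\|_2\to0\quad\text{as }R\to\infty\text{ and then }\theta\to0. \tag{11}$$

By (9) and the Schwarz inequality, $|\psi|\le C(\bar u_x+\gamma)$ on the ball, and $\psi$ varies by at most $C(\omega\bar u_x+\gamma)$ on each piece. Since $|Q|\le C\psi^2$ and $|Q'|\le C|\psi|$,

$$|J(\zeta Q)_x|\le C(\bar u_x+\gamma)(\omega\bar u_x+\gamma)+C\theta^{-d}\gamma(\bar u_x+\gamma)^2 .$$

Letting $\theta\to0$ slowly proves (10). ∎

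The sharp constant enters through a moderate deviation estimate. Let $\Xi=\sum c_xf_x$ with $\max|c_x|\le C\xi^{-d}$ and $\xi^d\sum c_x^2\to1$. Each term $\mathcal Hc_xf_x$ is $O(\delta)$, so $\mathcal H^{-1}\ln\mathbb E\,e^{y\mathcal H\Xi}\to y^2/2$ for every real $y$. The Gärtner–Ellis theorem [17] then gives, for $k>0$,

$$\mathbb P(\Xi>k)=\exp\left[-\left(\tfrac12k^2+o(1)\right)\mathcal H\right]. \tag{12}$$

To prove part (a), we build one barrier for the entire sample. Functions on the torus are regarded as periodic on $\mathbb Z^d$. Let $\Gamma_R=\lambda\mathcal L^{-1}J$, a positive kernel of total mass $1/2$.

**Lemma 4.** *Suppose $N^d\le e^{(1-\varepsilon)\Lambda}$. There is $\theta_0>0$ such that whp one can find $\bar f$ on the torus and $w\ge0$ on $\mathbb R^d$, with $\|w\|_{C^3}\le C$, satisfying*

$$|\Gamma_R(f-\bar f)|\le\theta_0/10,\qquad (Lw-w^2)(x/\xi)\ge|\bar f_x|+\theta_0/2\quad(x\in\mathbb Z^d).$$

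*Proof.* Put $k^2=(1-\varepsilon/2)\kappa_d^2$. Choose $k'\in(k,\kappa_d)$, and take $\theta_0$ from Lemma 1 for $k'$. We will choose a small $s$ and then a large $K$.

Tile the torus by blocks with sides $(1+o(1))s\xi$, and let $\Pi$ denote averaging over blocks. Let $\bar f=\rho^\xi*\Pi f$, where $\rho^\xi$ is $\rho_s(\cdot/\xi)$ normalized on the lattice.

Use (7) and $|1-e^{iq\cdot z}|^2\le4(|q||z|)^{1/2}$ for $|q|\le1/R$, and $|\hat\Gamma_R|\le C\lambda|\hat J|$ for larger $q$. Since $\int|q|^{1/2}(1+|q|^2)^{-2}d^dq$ converges for $d\le3$,

$$\|\Gamma_R(\cdot+z)-\Gamma_R\|_2^2\le C\xi^{-d}\left[(|z|/\xi)^{1/2}+o(1)\right].$$

The coefficient vector of $\Gamma_R(f-\bar f)_x$ is $(1-\Pi)\Gamma_x+\Pi(\Gamma_x-\rho^\xi*\Gamma_x)$, where $\Gamma_x=\Gamma_R(x-\cdot)$. Both terms are controlled by the last display, so its squared norm is at most $C\xi^{-d}(\sqrt s+o(1))$. By Hoeffding's inequality, the first claim fails at a given site with probability at most $2\exp(-c\theta_0^2\mathcal H/\sqrt s)$. Fix $s$ so that this is less than $e^{-\Lambda}$, and sum over sites.

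Next consider the blocks $B$ that meet a given cube of side $5K\xi$. Their number is bounded. The vector $Z_B=(\xi^d|B|)^{-1/2}\sum_Bf$ has $|Z|^2=\xi^{-d}\sum(\Pi f)^2$. Apply (12) to its projections on a fine finite net of unit vectors. This gives $\mathbb P(|Z|>k)\le e^{-(1-\varepsilon/2-o(1))\Lambda}$, and we may again sum over positions. Thus whp the step function $f_1$ on $\mathbb R^d$, obtained by rescaling $|\Pi f|$ by $\xi$, has $L^2$ norm at most $k$ on every cube of side $4K$. In particular $f_1\le C_s$.

For $j\in\mathbb Z^d$, let $f_{1,j}$ be the restriction of $f_1$ to $Kj+[-2K,2K]^d$. Dominate it by a function in $C_c$ of norm at most $k'$, apply Lemma 1, and convolve the result with $\rho_s$. By Jensen's inequality we obtain $w_j\ge0$ with

$$Lw_j\ge w_j^2+\rho_s*f_{1,j}+\theta_0 .$$

Because $\rho_s\in\mathcal A$, the derivatives of $w_j$ through third order are bounded by $C_sw_j$. Hence $w_j^2\le Lw_j\le C_sw_j$, and $\|w_j\|_{C^3}\le C_s$ *independently of $K$*.

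Let $\chi_j$ be a smooth partition of unity on scale $K$, with $\chi_j$ supported in $Kj+[-K,K]^d$. Put $w=\sum\chi_jw_j$. Convexity of the square and the exponential decay of $\rho_s$ give

$$Lw-w^2\ge\rho_s*f_1+\theta_0-C_s/K .$$

Finally $|\bar f_x|\le(\rho_s*f_1)(x/\xi)+o(1)$, so a large $K$ completes the proof. ∎

*Proof of (a).* First take $m_0=m$, so that $u(0)=0$ and $\psi(0)=o(\lambda)$. Suppose $|\psi|\le\alpha w$ on $[0,t)$, with $t\le t_*$. On that interval $|u|\le C\lambda$, so $\mathcal E=o(\lambda^2)$ by (10). Also $p|Q(\psi)|\le\lambda\alpha[w^2+o(1)]$.

Solve (6) by Duhamel's formula. The source $f-\bar f$ contributes $\alpha(1-P_t)\Gamma_R(f-\bar f)$. The initial value, $X$ and $\mathcal E$ contribute $o(\lambda)$. Therefore

$$|\psi(t)|/\alpha\le\Gamma_R(|\bar f|+w^2)+\theta_0/5+o(1).$$

Lemma 4 and (8) give $\Gamma_R(|\bar f|+w^2)\le w-\theta_0/4+o(1)$. Hence $|\psi(t)|<\alpha w$. The process is piecewise constant and right continuous, so there is no first time at which the bound fails.

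Heat-bath dynamics driven by common random numbers preserves order. The resulting upper bound on $V$ therefore also holds when all spins start down. ∎

For part (b), we must show that a supercritical region produces a droplet and that the droplet reaches the origin. We treat growth first, using a moving subsolution in the manner of Ref. [18]. Take $m_0=-1$ and work on the event of Lemma 3. By (9) and (10), the field $U=V-e=V+o(1)$ is continuous and piecewise $C^1$ in time, and

$$\dot U=\mathcal N[U]+o(1),\qquad \mathcal N[U]=h_s+pJg(U)-U=JU-U+JF_s(U).$$

Since $g$ is increasing, a first-contact argument gives a comparison principle. A function $\underline U$ with $\dot{\underline U}\le\mathcal N[\underline U]-c$ stays below $U$ if it starts below. The analogous statement holds from above.

Comparison with spatially constant functions gives two bounds. First, $V\le V_++o(1)$ at all times. Second, for fixed $b_0<V_s$, we have $U>b_0$ everywhere after a fixed time $t_0$.

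Fix $b<b_1<b_2<b_3<V_+$ and consider the bump

$$\underline U(x)=b_0+(b_1-b_0)\,\chi\!\left(\frac{x-z}{KR}\right),\qquad\chi(x)=(1-|x|^2)_+^4,$$

where $K$ is a new constant. Choose $b_0$ so close to $V_s$ that $\nabla^2\chi>0$ on the sphere where $\underline U=V_s$. In a fixed scaled neighborhood of this sphere, $J\underline U-\underline U\ge c/K^2$ and $F_s(\underline U)\ge0$. Elsewhere $JF_s(\underline U)\ge c-C/K$ and $J\underline U-\underline U=O(K^{-2})$.

For large fixed $K$ we thus have $\mathcal N[\underline U]\ge c>0$. The bump remains a strict subsolution when its center moves at a sufficiently small constant times $R$.

Call a ball of radius $KR$ in which $V\ge b_2$ a *seed*. The bump fits under any seed present after time $t_0$. Moving its center to the origin shows that

$$\text{a seed at distance }r\text{ at time }t\ge t_0\text{ implies }\ \tau\le t+Cr/R, \tag{13}$$

provided this time is less than $t_*$.

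**Lemma 5.** *Fix $\varepsilon'>0$ and let $N\ge N_1=e^{(1+\varepsilon')\Lambda/d}$. Whp a seed appears within distance $2N_1$ of the origin at some time in $[t_0,t_0+C/\delta]$.*

*Proof.* We use a test function, as in Kaplan's blow-up argument [19]. Put $k^2=(1+\varepsilon'/2)\kappa_d^2$. Choose an exponentially decaying $\phi\in\mathcal A$ with $\|\phi\|_2=1$ and $I(\phi)<k$. For a center $z$, let $\varphi_x=\xi^{-d}\phi((x-z)/\xi)$ for $|x-z|\le\xi/\delta$, and $\varphi_x=0$ otherwise. All errors from this truncation are $o(\delta)$.

By (12), $\Xi_z=\sum(J\varphi)_xf_x$ exceeds $k$ with probability $e^{-(1+\varepsilon'/2+o(1))\Lambda}$. Within distance $N_1$ of the origin there are $e^{(1+\varepsilon'-o(1))\Lambda}$ centers for which the $\Xi_z$ involve disjoint sets of sites. So whp one of them has $\Xi_z>k$. Select it as a function of $\eta$.

Write $\langle\psi\rangle=\sum\varphi_x\psi_x$, and let $\Theta$ be the bounded function $L\phi/\phi$ in the scaled variable. Since $\phi\in\mathcal A$, away from the truncation we have $J\varphi=(1+o(1))\varphi$ and $\mathcal L\varphi=\lambda(\Theta+o(1))\varphi$.

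Let $t_1=C_1/\delta$, and take all time integrals over $[t_0,t_0+t_1]$. The equation for $u$ gives $\int u_x^2\,dt\le C+C\int\psi_x^2\,dt$. By (10), therefore, $\int\langle|\mathcal E|\rangle dt\le o(1)\left(1+\int\langle\psi^2\rangle dt\right)$.

The martingale term of $\langle\psi\rangle$ has conditional variance at most $Ct_1\xi^{-d}=O(\delta/\mathcal H)$, so it is $o(1)$ whp. Equation (6) now yields

$$\langle\psi\rangle\Big|_{t_0}^{t_0+t_1}\ge\int\big[\langle\Phi\rangle+k\delta\big]dt-o(1),\qquad \Phi=pQ(\psi)-\lambda\Theta\psi-o(1)\psi^2. \tag{14}$$

Suppose no seed is centered in the support of $\varphi$ during this interval. Choose $\theta>0$ with $I(\phi)/(1-\theta)<k$. For a small fixed $\psi_0<b-V_s$, the sites with $|\psi|\le\psi_0$ satisfy

$$\Phi\ge(1-\theta)a\psi^2-\lambda\Theta\psi\ge-\frac{\lambda^2\Theta^2}{4a(1-\theta)}.$$

Together they contribute at least $-\delta\,[I(\phi)/(1-\theta)+o(1)]$ to $\langle\Phi\rangle$.

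At all other sites $\Phi=F_s(V)+o(1)$. This is at least a positive constant where $V\le b_3$. Where $V>b_3$ it is at least $-o(1)$, because $V\le V_++o(1)$.

Every site in the support with $V>b_3$ has a site with $V<b_2$ within distance $KR$, since there is no seed. By (11), $V$ is equicontinuous on scale $R$, uniformly over configurations. Between the two sites there is thus a ball of radius $cR$ in which $b_2\le V\le b_3$. The weights $\varphi$ are comparable over distances $O(R)$, so double counting gives

$$\sum_{V>b_3}\varphi\le C\sum_{b_2\le V\le b_3}\varphi+o(\delta).$$

The sites with $|\psi|>\psi_0$ therefore contribute at least $-o(\delta)$ in total.

The right side of (14) is consequently at least $cC_1-o(1)$. The left side is bounded independently of $C_1$. For large $C_1$ this is a contradiction. ∎

*Proof of (b).* We need a crude bound on the spread of information. Couple two systems so that they share the dilution, clocks and random numbers in a box of side $N'$ about the origin. A discrepancy in $V_0$ by time $t$ requires a chain of $j\ge cN'/R$ successive updates, each within range of the previous one. The expected number of chains of length $j$ is at most $(CR^dt)^j/j!$. So whp the two values of $V_0$ agree for all $t\le cN'/R^{d+1}$.

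Fix $\varepsilon'\in(0,\varepsilon)$. Compare the system with a torus of side $N'=\lfloor e^{(1-\varepsilon')\Lambda/d}\rfloor$ and apply part (a). Whp $\tau\ge cN'/R^{d+1}=e^{(1-\varepsilon'-o(1))\Lambda/d}$.

For the upper bound, the same coupling lets us replace any $N>N_1^2$ by $\lfloor N_1^2\rfloor$, without affecting $V_0$ up to time $N_1$. Then $N^d\le t_*$. Lemma 5 and (13) give $\tau\le t_0+C/\delta+CN_1/R\le N_1$ whp. Letting $\varepsilon'\to0$ completes the proof. ∎

In conclusion, the Harris criterion does not protect spinodal nucleation in a large dilute sample. The lifetime is the time needed for a front to arrive from the nearest region in which the metastable state is unstable. Such a region needs no thermal activation, and the matching lower bound shows that activation elsewhere cannot change the leading exponent. In $d=3$ an optimal region has excess vacancy density $(\delta/\mu)\,\phi(|x|/\xi)$, where

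$$\phi(r)=\frac{6\sqrt2}{r}\,\operatorname{sech}^2\!\frac{r}{\sqrt2}\,\tanh\frac{r}{\sqrt2}.$$

This excess is only of order $\delta$, so the regions that end metastability are broad and faint.

Several questions remain. We have no closed form for $\kappa_1$, and the proof does not cover $\mathcal H=O(\ln R)$. Does the theorem extend to $4\le d\le7$, below the upper critical dimension $8$ proposed for disordered spinodals [6,20]? Our uniform noise estimates fail there. How does Eq. (2) cross over to the pure result when $1-p$ is of order $\delta^{1/2}$, where quenched and thermal costs are comparable? The answer would determine how clean a material must be for homogeneous spinodal nucleation to be observed.

---

[1] C. Unger and W. Klein, Phys. Rev. B **29**, 2698 (1984).

[2] W. Klein, H. Gould, N. Gulbahce, J. B. Rundle and K. Tiampo, Phys. Rev. E **75**, 031114 (2007).

[3] K. Liu, W. Klein and C. A. Serino, *Effect of Dilution on Spinodals and Pseudospinodals*, arXiv:1301.6821.

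[4] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[5] M. Müller and A. Silva, Phys. Rev. Lett. **96**, 117202 (2006).

[6] S. K. Nandi, G. Biroli and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).

[7] T. Bodineau, B. Graham and M. Wouts, Probab. Theory Relat. Fields **157**, 955 (2013).

[8] A. Bovier, S. Marello and E. Pulvirenti, arXiv:1912.10699.

[9] O. Benois, M. Mourragui, E. Orlandi, E. Saada and L. Triolo, arXiv:1105.6290.

[10] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **34**, 1144 (1972).

[11] M. A. Skvortsov and M. V. Feigel'man, arXiv:1305.6300.

[12] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[13] P. Baras and M. Pierre, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, 185 (1985).

[14] H. J. Brascamp, E. H. Lieb and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).

[15] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); S. van de Geer, Ann. Statist. **23**, 1779 (1995).

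[16] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

[18] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[19] S. Kaplan, Commun. Pure Appl. Math. **16**, 305 (1963).

[20] K. Dahmen and J. P. Sethna, Phys. Rev. B **53**, 14872 (1996).
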